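# Calabi–Yau completions and cotangent stacks: a proof by the chain rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bozec, Calaque and Scherotzke proved that the moduli of objects functor takes Calabi–Yau completions to shifted cotangent stacks, compatibly with exact symplectic and Lagrangian structures. We give a short proof of the full theorem. Its main step is to regard the commutative test ring itself as a dg category. Naturality then reduces the comparison of forms to the identity $re-er=dr$ in the bimodule of first-order jets. No result of Brav and Dyckerhoff on forms on moduli of objects is needed. A weight argument proves the non-degeneracy of the Calabi–Yau cospans.

## 1. Introduction

Let $k$ be a field of characteristic zero and $n$ an integer. Write $X_A=\mathbf{Perf}_A$ for the moduli of objects of a dg category $A$. For a functor $f:A\to B$ between smooth dg categories, put
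$$G_n(f)=T_B\big(f_!A^\vee[n-1]\big),\qquad G_n(A)=G_n(\mathrm{id}_A).$$
Here $A^\vee$ is the dual of the diagonal bimodule, $f_!=-\otimes_{A^e}B^e$, and $T_B$ denotes the tensor category over $B$. Thus $G_n(A)$ is Keller's Calabi–Yau completion.

**Theorem** (Bozec–Calaque–Scherotzke).

**(a)** *The cospan $G_n(A)\to G_n(f)\leftarrow G_n(B)$ carries an exact $n$-Calabi–Yau structure, given by Keller's classes on its ends and compatible with identities and composition. If $A$ and $B$ are of finite type, so are its three terms.*

*Now let $A$ and $B$ be of finite type, and let $\varphi:X_B\to X_A$ be restriction along $f$.*

**(b)** *There is an equivalence $X_{G_n(A)}\simeq T^*[2-n]X_A$ of exact $(2-n)$-shifted symplectic stacks.*

**(c)** *Under these equivalences, $\mathbf{Perf}$ takes the cospan in (a) to the exact Lagrangian correspondence*
$$T^*[2-n]X_A\longleftarrow \varphi^*T^*[2-n]X_A\longrightarrow T^*[2-n]X_B. \tag{1}$$
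*Hence $\mathbf{Perf}\circ G_n\simeq T^*[2-n]\circ\mathbf{Perf}$ as functors to the homotopy category of exact Lagrangian correspondences.*

**(d)** *Let $\eta:k[n-1]\to HH(B)$ be a class with a negative cyclic lift. Form the deformed relative completion $G_n(f)\sqcup_{G_n(B)}B$ along the functor $G_n(B)\to B$ defined by $\eta$. As a Lagrangian in $T^*[2-n]X_A$, its moduli of objects is the composite of (1) with the graph of the closed 1-form induced by $\eta$.*

In (d), an exact $\eta$ gives the relative critical locus, and $A=\emptyset$ gives the twisted cotangent stack. These statements are Theorems 5.23, 5.28, 6.1, 6.17 and 6.18 of [BCS], together with Corollary 6.19 and the discussion preceding it.

### Previous work

Keller constructed $G_n(A)$ and its exact Calabi–Yau structure [K1, K2]. Yeung introduced relative completions and developed the analogy with cotangent bundles [Y1, Y2]. Brav and Dyckerhoff proved that Calabi–Yau structures induce symplectic and Lagrangian structures on moduli of objects [BD2]; Pridham [P] has a noncommutative approach to such results. The only proof of the comparison in this generality that we know is the one in [BCS]. Kinjo and Masuda [KM], for example, use it as an input.

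That proof first identifies the underlying stacks. It then computes the induced form as a section of the cotangent complex of $X_{G_n(A)}$, using [BD2, Proposition 5.3]. This proposition rests on the Lie algebra structure of the shifted tangent complex and on a calculus of categorical traces. The relative case requires three further commutative squares and a compatibility between them. Part (a) uses Keller's theorem and a comparison of four bimodule resolutions.

### What is new

The theorem is that of [BCS]; the proof is new in three respects.

1. **We evaluate the form on points.** By the universal property of $G_n(A)$, its value factors through Hochschild homology of $A$ with coefficients. The comparison uses neither the cotangent complex of $X_{G_n(A)}$ nor the dual bimodule of $G_n(A)$. Parts (b) and (c) become a single statement.
2. **We check that statement only for $A=R$**, where $R$ is the test ring. The resulting Proposition in §4 is a version with coefficients of the 1-form case of [BD2, Proposition 5.3]. We prove it from the definitions in about a page.
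3. **We check non-degeneracy on the zero section.** There the Calabi–Yau square splits into two squares, each with two invertible opposite sides. Its commuting homotopy never has to be computed.

Several ingredients are known. The relation between the Hochschild–Kostant–Rosenberg (HKR) map and the Atiyah class is in [M, BF]. The diagonal bimodule is treated as a shifted cotangent complex in [BD1, §6.1]. Computing deformations by looping follows [TV]. Reduction to the zero section or to the augmentation is used in [C1], [VdB] and [KL].

## 2. Conventions and background

All constructions are derived. An *element* of a complex $V$ is a point of the space $\mathrm{Map}(k,V)$. Koszul signs are suppressed.

We work in the $\infty$-category of dg categories up to Morita equivalence [T]. The letter $R$ denotes a connective commutative dg algebra, which we also regard as a dg category with one object. A morphism $x:A\to R$ is a functor $A\to\mathrm{Perf}(R)$, that is, an $A$–$R$-bimodule that is perfect over $R$. For every $A$,
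$$X_A(R)=\mathrm{Map}(A,R).$$

**Cotangent complexes.** If $A$ is of finite type, then $A$ is smooth and $X_A$ is locally geometric and locally of finite presentation [TV]. So $X_A$ has a perfect cotangent complex, for which we assume no formula. It is characterized by
$$\mathrm{Map}_R(x^*\mathbb L_{X_A},N)\simeq \mathrm{Def}(x,N):=\mathrm{fib}_x\big(X_A(R\oplus N)\to X_A(R)\big) \tag{2}$$
for connective $R$-modules $N$. The space $\mathrm{Def}(x,N)$ is defined for every $A$.

Let $J(x)\in\mathrm{Def}(x,\mathbb L_R)$ be the base change of $x$ along the universal derivation $R\to R\oplus\mathbb L_R$. By definition, the codifferential $dx:x^*\mathbb L_{X_A}\to\mathbb L_R$ corresponds to $J(x)$ under (2).

**Forms.** A 1-form of degree $m$ on a stack $X$ assigns an element of $\mathbb L_R[m]$ to each $R$-point, naturally in $R$. Let
$$h:HH(R)\to\mathbb L_R[1]$$
be the 1-form component of the HKR map. For cofibrant $R$ it sends $r_0[r_1]$ to $r_0\,dr_1$ and kills chains of other lengths. A class $c\in HH(C)[1-n]$ induces the 1-form
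$$\mathrm{ch}(c):\ (u:C\to R)\longmapsto h\big(HH(u)(c)\big) \tag{3}$$
of degree $2-n$ on $X_C$. The HKR map takes Connes' operator $\delta$ to $d_{dR}$. The exact structure induced by $c$ is, by definition, the one with primitive $\mathrm{ch}(c)$.

An *exact structure* on a correspondence consists of 1-forms on its ends and a path between their pullbacks. On a cospan of dg categories, it consists of Hochschild classes on the ends and a path between their images. Being symplectic, Lagrangian or Calabi–Yau is a property of these data.

**The geometric side.** Shifted cotangent stacks of Artin stacks are symplectic, and conormal stacks and graphs of closed 1-forms are Lagrangian [C1, §2]. In particular (1), the conormal stack of the graph of $\varphi$, is Lagrangian. Lagrangian correspondences compose [C2, Theorem 4.4]. So the geometric objects in (b)–(d) are non-degenerate, and it suffices to identify the underlying data.

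## 3. What the completion corepresents

For $u:A\to C$, let
$$H(u)=A\otimes_{A^e}C$$
be the Hochschild complex of $A$ with coefficients in $C$. By Morita invariance, $H$ is a functor on the $\infty$-category of arrows, and $H(\mathrm{id}_C)=HH(C)$. Given $A\xrightarrow{f}B\xrightarrow{v}C$, write $f_*:H(vf)\to H(v)$ for the induced map. In particular we have $u_*:H(u)\to HH(C)$.

Let $A$ and $B$ be smooth. By the universal property of a tensor category, an extension of $v:B\to C$ to $G_n(f)$ is a map of $A$-bimodules $A^\vee[n-1]\to C$. Since the diagonal bimodule of $A$ is perfect, we obtain
$$\mathrm{Map}(G_n(f),C)\simeq\big\{\,(v,s)\ :\ v:B\to C,\ \ s\in H(vf)[1-n]\,\big\}. \tag{4}$$

Now compare the two columns below. The right one, for $A$ and $B$ of finite type, is the definition of (1) with its Liouville forms.

| | Cospan, mapped to $C$ | Correspondence, on $R$-points |
|---|---|---|
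| Middle term | $v:B\to C$, $\ s\in H(vf)[1-n]$ | $y:B\to R$, $\ \xi\in (yf)^*\mathbb L_{X_A}[2-n]$ |
| Leg at $A$ | $(vf,\ s)$ | $(yf,\ \xi)$ |
| Leg at $B$ | $(v,\ f_*s)$ | $(y,\ d\varphi(\xi))$ |
| Class on either end | $(u,s)\mapsto u_*s\in HH(C)[1-n]$ | $(x,\xi)\mapsto dx(\xi)\in\mathbb L_R[2-n]$ |
| Path | $(vf)_*s\simeq v_*f_*s$ | $d(yf)(\xi)\simeq dy(d\varphi(\xi))$ |

By the Yoneda lemma, the left column defines a cospan with an exact structure. To see that it is the usual one, evaluate on the universal pairs. Let $\mathrm{cas}_A\in A\otimes_{A^e}A^\vee$ be the Casimir element, which corresponds to the identity of $A^\vee$.

- For $G_n(A)$, the universal $s$ is the inclusion of the generators, that is, $\mathrm{cas}_A$. So the class $c_A\in HH(G_n(A))[1-n]$ is the image of $\mathrm{cas}_A$. This is Keller's class.
- For $G_n(f)$, the element $f_*s$ comes from the image of $\mathrm{cas}_A$ in $B\otimes_{B^e}f_!A^\vee\simeq\mathrm{Hom}_{B^e}(B^\vee,f_!A^\vee)$. This image is the transpose $f^\vee$ of $f_!A\to B$. So the leg at $B$ is $T_B(f^\vee[n-1])$, and the path identifies the images of both Casimir elements with $f^\vee$. These are the definitions in [BCS].

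The construction takes identities to identity cospans. It also respects composition. Given $g:B\to B'$, a map $G_n(f)\sqcup_{G_n(B)}G_n(g)\to C$ consists of
$$w:B'\to C,\qquad s\in H(wgf)[1-n],\qquad t\in H(wg)[1-n],\qquad t\simeq f_*s.$$
The last two data form a contractible space, so the pushout is $G_n(gf)$. The legs and paths agree because $H$ is a functor.

## 4. The chain rule

Let $\mathcal P$ be the $\infty$-category of all arrows $x:A\to R$, with $A$ an arbitrary dg category. Its morphisms are commutative squares in which $R\to R'$ is a map of commutative dg algebras. Thus naturality on $\mathcal P$ means coherent compatibility with restriction in $A$ and base change in $R$. Let $\mathcal P^{\mathrm{ft}}$ be the full subcategory where $A$ is of finite type.

**Proposition.** *There are an equivalence $\theta_x:H(x)\xrightarrow{\sim}x^*\mathbb L_{X_A}[1]$ and a homotopy*
$$dx\circ\theta_x\ \simeq\ h\circ x_*\ :\ H(x)\longrightarrow\mathbb L_R[1],$$
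*both natural in $x\in\mathcal P^{\mathrm{ft}}$.*

The idea is that the point $x$ factors as $\mathrm{Spec}\,R\to X_R\to X_A$, where the first map is the point $\mathrm{id}_R$. The two factors have codifferentials $h$ and $x_*$. Since $R$ need not be of finite type as a dg category, we make the constructions on all of $\mathcal P$.

*Proof.* **Step 1: deformations give linear forms on $H(x)$.** The complex $H(x)$ is the coend over $A$ of the $R$-modules $\mathrm{Hom}_R(x(a),x(b))$. It is therefore an $R$-module, and its formation commutes with base change.

For perfect $R$-modules $P,Q$ and any $R$-module $N$, the trace pairing gives
$$\mathrm{Hom}_R(\mathrm{Hom}_R(P,Q),N)\simeq\mathrm{Hom}_R(Q,P\otimes_RN).$$
Since $\mathrm{Hom}_R(-,N)$ takes coends to ends, it follows that
$$\mathrm{Map}_R(H(x),N)\simeq\mathrm{Map}_{A\text{–}R}(x,\,x\otimes_RN). \tag{5}$$

Let $\tilde x\in\mathrm{Def}(x,N)$. Tensor it over $R\oplus N$ with the sequence $N\to R\oplus N\to R$, and restrict scalars to $R$. This gives an extension of $A$–$R$-bimodules
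$$x\otimes_RN\longrightarrow\tilde x\longrightarrow x.$$
Taking its boundary map and applying (5) defines
$$\kappa:\mathrm{Def}(x,N)\longrightarrow\mathrm{Map}_R(H(x),N[1]).$$
Tensor products, boundary maps and the trace pairing commute with restriction and base change. So $\kappa$ is natural in $x$ and $N$. Put
$$\alpha_x=\kappa(J(x)):H(x)\longrightarrow\mathbb L_R[1].$$
This is a natural transformation on all of $\mathcal P$.

**Step 2: for $A$ of finite type, $\kappa$ is an equivalence.** As functors of $N$, its source and target both satisfy $F(N)\simeq\Omega F(N[1])$; for the source this follows from (2). It therefore suffices to show that $\kappa$ is an equivalence on loops at the trivial deformation $x\oplus(x\otimes_RN)$.

A loop in the source is an $(R\oplus N)$-linear automorphism lifting $\mathrm{id}_x$. A loop in the target is an automorphism of the split extension. In both cases, restriction to the summand $x$ identifies the loop space with the space of $A$–$R$-linear sections of
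$$x\oplus(x\otimes_RN)\to x.$$
In the first case this is the adjunction for extension of scalars, together with the fact that a section $1+u$ extends to a map with inverse $1-u$. The map $\Omega\kappa$ commutes with restriction to $x$, so it is an equivalence.

The module $H(x)$ is perfect because $A$ is smooth. We have shown that $H(x)[-1]$ satisfies the defining property (2) of the cotangent complex, naturally in $x$. This gives the natural equivalence $\theta_x$, which is the transpose of the usual identification of the tangent complex with $\mathrm{End}(x)[1]$. Since $dx$ classifies $J(x)$, we have, naturally in $x$,
$$dx\circ\theta_x\simeq\alpha_x.$$

**Step 3: compute $\alpha$ at $A=R$.** The squares
$$\begin{array}{ccc}A&\xrightarrow{\ x\ }&R\\ {\scriptstyle x}\downarrow&&\downarrow{\scriptstyle \mathrm{id}}\\ R&\xrightarrow{\ \mathrm{id}\ }&R\end{array}$$
define a morphism $x\to\mathrm{id}_R$ in $\mathcal P$, natural in $x$. Applying $\alpha$ to it gives a natural homotopy
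$$\alpha_x\simeq\alpha_{\mathrm{id}_R}\circ x_*.$$
It remains to identify $\alpha_{\mathrm{id}_R}$ with $h$, naturally in $R$.

Take $R$ cofibrant. The bimodule $J(\mathrm{id}_R)$ is $R\oplus\Omega^1_R$, where $r$ acts on the right by $r$ and on the left by $r+dr$. The element $e=(1,0)$ lifts $1\in R$, and
$$re-er=dr.$$
So the boundary map $R\to\Omega_R^1[1]$ is given on the bar resolution by $a[r]b\mapsto a\,(dr)\,b$, and by zero in other lengths. (This fixes our sign convention for boundary maps.)

For $x=\mathrm{id}_R$, equivalence (5) is the adjunction
$$\mathrm{Map}_R(R\otimes_{R^e}R,N)\simeq\mathrm{Map}_{R^e}(R,N).$$
Hence $\alpha_{\mathrm{id}_R}$ sends $r_0[r_1]$ to $r_0\,dr_1$ and kills chains of other lengths. This is $h$, and all these formulas are strictly natural in $R$. ∎

## 5. Proof of the comparison

**Parts (b) and (c).** By (3), the image of the cospan under $\mathbf{Perf}$ is obtained from the left column of the table by putting $C=R$ and applying $h$ to the last two rows. The two columns are then the same construction, applied respectively to the natural transformations
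$$H(x)[1-n]\xrightarrow{\ h\,x_*\ }\mathbb L_R[2-n]\qquad\text{and}\qquad x^*\mathbb L_{X_A}[2-n]\xrightarrow{\ dx\ }\mathbb L_R[2-n]$$
on $\mathcal P^{\mathrm{ft}}$. Indeed, in each column the leg at $B$ and the path are obtained by evaluating on the morphism $yf\to y$ of $\mathcal P^{\mathrm{ft}}$.

The Proposition identifies these two transformations. Thus
$$(y,s)\longmapsto(y,\theta_{yf}(s))$$
is an equivalence of correspondences with exact structures. On the ends it is $(x,s)\mapsto(x,\theta_x(s))$, which does not depend on $f$. This proves (b) and (c), including the natural isomorphism. ∎

**Part (d).** Under (4), the functor $G_n(B)\to B$ defined by $\eta$ is the pair $(\mathrm{id}_B,\eta)$. By the table, it sends $c_B$ to $\eta$. By (b), it induces a section of $T^*[2-n]X_B$ along which the Liouville form pulls back to $\mathrm{ch}(\eta)$. Pulling back the Liouville form identifies sections with 1-forms [PTVV, Proposition 1.14], so this section is the graph of $\mathrm{ch}(\eta)$.

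A negative cyclic lift of $\eta$ is a null-homotopy of $\delta\eta$ in the negative cyclic complex. The HKR map sends it to a null-homotopy of the closed 2-form $d_{dR}\mathrm{ch}(\eta)$. This is the closed structure on $\mathrm{ch}(\eta)$, and hence the Lagrangian structure on its graph. Finally, $\mathbf{Perf}$ takes pushouts to fibre products, and $\mathrm{ch}$ is natural, so composition of cospans goes to composition of correspondences. Now apply (c). ∎

## 6. Non-degeneracy by weights

It remains to finish (a), whose remaining assertions were not used above. Let $A$ and $B$ be smooth.

### 6.1. Tensor categories

Let $T=T_B(N)$, with $N$ a perfect cofibrant bimodule. Grade $T$ by tensor length, which we call *weight*. Let $i:B\to T$ be the inclusion and $z:T\to B$ the augmentation. The standard exact sequence
$$0\to T\otimes_BN\otimes_BT\to T\otimes_BT\to T\to0,$$
whose first map is $p\otimes m\otimes q\mapsto pm\otimes q-p\otimes mq$, presents the diagonal bimodule of $T$ as the cone of $i_!N\to i_!B$. So $T$ is smooth. Moreover, the graded $B$-bimodule $D=z_!T$ is concentrated in weights $0$ and $1$:
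$$D^0\simeq B,\qquad D^1\simeq N[1], \tag{6}$$
naturally in $(B,N)$.

We use the graded Nakayama lemma: *if $M$ is a graded $T$-bimodule with weights bounded below and $z_!M\simeq0$, then $M\simeq0$.* Indeed, $M$ and $z_!M$ agree in the lowest weight in which $M$ is not acyclic.

If $B$ is of finite type, so is $T$. To see this, replace $B$ by a Morita equivalent, homotopically finitely presented dg algebra. On dg algebras, $\mathrm{Map}(T,-)$ lies over $\mathrm{Map}(B,-)$ with fibres $\mathrm{Map}_{B^e}(N,-)$. Base and fibres commute with filtered colimits, so $\mathrm{Map}(T,-)$ does too.

### 6.2. The ends

This is Keller's theorem [K2], and we include a proof. Let $T=G_n(A)$ and $N=A^\vee[n-1]$. Let $\gamma:k[n]\to T\otimes_{T^e}T$ be the Hochschild class underlying $\delta c_A$. We must show that $\gamma^\flat:T^\vee[n]\to T$ is invertible.

The class $\gamma$ has weight one. By Nakayama, it suffices to treat the two components of $z_!\gamma^\flat$:
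$$(D^0)^\vee[n]\to D^1,\qquad (D^1)^\vee[n]\to D^0.$$

These are transposes of each other, because exchanging the factors of $T\otimes_{T^e}T$ acts trivially on cohomology (compare [VdB, Appendix C]). To check this, let $\epsilon:P\to T$ be the bar resolution. The maps $1\otimes\epsilon$ and $\epsilon\otimes1$ from $P\otimes_TP$ to $P$ are homotopic, since both lift $\mathrm{id}_T$. Applying $T\otimes_{T^e}-$ gives two homotopic quasi-isomorphisms that differ by the exchange of factors.

So consider the first component. It is given by the image of $\gamma$ in $A\otimes_{A^e}D^1$, the weight-one part of the Hochschild complex of $T$ with coefficients in $A$. Using normalized bar resolutions, we have
$$D^1=P_A\otimes_AN[1]\otimes_AP_A,$$
where $P_A$ is the bar resolution of $A$. Augmenting the first factor gives a quasi-isomorphism $D^1\to N[1]\otimes_AP_A\simeq N[1]$. On Hochschild chains it induces
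$$a_0[m|a_1|\cdots|a_p]\longmapsto a_0m[a_1|\cdots|a_p]\qquad(m\in N,\ a_j\in A),$$
and it kills the chains in which $m$ is not the first entry in the bracket.

Connes' operator sends $m[a_1|\cdots|a_p]$ to the signed sum of the chains $1[\cdots]$ over all cyclic rotations of $(m,a_1,\dots,a_p)$. Exactly one rotation has $m$ first. Hence $\gamma$ maps back to $\mathrm{cas}_A$. The first component is therefore identified with the identity of $A^\vee[n]=N[1]$, and $\gamma^\flat$ is invertible.

### 6.3. The cospan

Let $T=G_n(f)$, with legs $a:G_n(A)\to T$ and $b:G_n(B)\to T$. We must show that the following square of $T$-bimodules is cartesian:
$$\begin{array}{ccc}
T^\vee[n]&\longrightarrow& b_!G_n(B)^\vee[n]\simeq b_!G_n(B)\\
\downarrow&&\downarrow\\
a_!G_n(A)^\vee[n]\simeq a_!G_n(A)&\longrightarrow&T.
\end{array}$$
The equivalences are those of §6.2, and the commuting homotopy is $\delta$ applied to the path of §3.

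That path lies in $B\otimes_{B^e}f_!A^\vee$, so it has weight one. After raising the weights of the dual bimodules by one, we therefore have a square of graded bimodules, with weights bounded below by §6.1. By Nakayama, applied to its total fibre, it suffices to check the square after applying $z_!$.

Let $D_A,D_f,D_B$ be the diagonal bimodules of $G_n(A),G_n(f),G_n(B)$, with scalars extended to $B^e$. By (6), the maps $D_A\to D_f\leftarrow D_B$ are
$$\begin{array}{lccccc}
\text{weight }0:&f_!A&\longrightarrow&B&\xleftarrow{\ \sim\ }&B,\\[2pt]
\text{weight }1:&f_!A^\vee[n]&\xrightarrow{\ \sim\ }&f_!A^\vee[n]&\longleftarrow&B^\vee[n].
\end{array}$$
After applying $z_!$, the square is concentrated in weights $w=0,1$, where it reads
$$\begin{array}{ccc}
(D_f^{1-w})^\vee[n]&\longrightarrow&(D_B^{1-w})^\vee[n]\simeq D_B^w\\
\downarrow&&\downarrow\\
(D_A^{1-w})^\vee[n]\simeq D_A^w&\longrightarrow&D_f^w.
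\end{array}$$
For $w=0$ both vertical arrows are invertible. For $w=1$ both horizontal arrows are invertible. Such a square is cartesian whatever its commuting homotopy. This proves (a) and completes the proof of the Theorem. ∎
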